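\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{mthmn}{Main theorem}
\newtheorem*{questn}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{setting}{Main setting}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[The foliation theorem for pseudoconcave graphs]{A short proof of the foliation theorem for continuous $n$-pseudoconcave graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pseudoconcave sets, continuous graphs, foliations by complex manifolds, Schauder fixed point theorem.}
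\subjclass[2010]{Primary 32F10, 32D20; Secondary 37F75.}

\begin{document}

\begin{abstract}
Pawlaschyk and Shcherbina proved that a continuous graph over a domain in $\CC^n\times\RR^k$, $k=0,1$, is $n$-pseudoconcave exactly when it is locally foliated by complex $n$-manifolds. We give a short self-contained proof. The theorems of Hartogs, Shcherbina and Chirka, on which the earlier proofs rest, are not assumed and come out as special cases. The leaves are found by applying Schauder's fixed point theorem to a Cauchy transform.
\end{abstract}

\maketitle

\section{Introduction}

A closed set which is filled by complex manifolds has a complement with pseudoconvexity properties. To go in the opposite direction one has to construct complex manifolds, and for a set without any smoothness the Frobenius theorem is of no help.

\begin{questn}
Suppose that the complement of a continuous graph is pseudoconvex in a suitable sense. Can the complex manifolds in the graph be produced directly, by function theory in one variable?
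\end{questn}

Two classical results tell us what to expect. The first one, of Hartogs \cite{Ha}, concerns real codimension two.

\begin{thm}\label{thm-hartogs}
A continuous function $f$ on a ball $B\subset\CC^n$ is holomorphic precisely when its graph has pseudoconvex complement in $B\times\CC$.
\end{thm}

The second one concerns real codimension one.

\begin{thm}\label{thm-levi}
Let $h$ be a continuous real function on a ball $G\subset\CC^n\times\RR$. Both sides of its graph in $G\times\RR\subset\CC^{n+1}$ are pseudoconvex precisely when the graph is locally foliated by complex hypersurfaces.
\end{thm}

For smooth $h$ and $n=1$ this goes back to Levi \cite{Le}. For continuous $h$ and $n=1$ it follows from Shcherbina's description \cite{Sh} of the polynomial hull of a graph over a two-sphere, which builds on the disc filling theorem of Bedford and Klingenberg \cite{BK}. Chirka \cite{Ch1} derived the case $n\geq2$ from Shcherbina's theorem.

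In higher codimension pseudoconvexity has to be replaced by Rothstein's $n$-pseudoconvexity \cite{Ro}, which is recalled in Section~\ref{sec-psc}. Our aim is to answer the question by a new proof of the following theorem of Pawlaschyk and Shcherbina~\cite{PS}.

\begin{mthmn}
Let $n\geq1$, $p\geq0$, $k\in\{0,1\}$ and $k+p\geq1$. Let $G$ be a domain in $\CC^n_z\times\RR^k_u$, let $f:G\to\RR^k_v\times\CC^p_\zeta$ be continuous, and let $\Gamma(f)$ be its graph in
\[
V=G\times\RR^k_v\times\CC^p_\zeta\subset\CC^{n+k+p}_{z,w,\zeta},\qquad w=u+iv.
\]
The following conditions are equivalent.
\begin{enumerate}
\item[(1)] $V\setminus\Gamma(f)$ is $n$-pseudoconvex relatively to $V$.
\item[(2)] $\Gamma(f)$ is locally foliated by $n$-dimensional complex submanifolds.
\end{enumerate}
If $G$ is convex, for instance a ball, they are also equivalent to
\begin{enumerate}
\item[(3)] $V\setminus\Gamma(f)$ is $n$-pseudoconvex.
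\end{enumerate}
\end{mthmn}

For $k=p=0$ the graph is $G$ itself and there is nothing to prove.

The proof in \cite{PS} quotes Theorems~\ref{thm-hartogs} and~\ref{thm-levi}, and then lifts the leaves of a hypersurface to $\Gamma(f)$ by means of $q$-plurisubharmonic functions and two duality theorems. Valnegri \cite{Va} has recently recast the lifting in terms of local maximum sets and extended the result to graphs over closed sets. He too takes the leaves from \cite{Ch1}. Thus both proofs depend on \cite{Ch1}, \cite{Sh} and \cite{BK}.

We construct the leaves directly. To describe the idea, let $n=1$ and consider the hypersurface $\rho=v-h(z,u)=0$. Take a function $\chi(z)\geq0$ which vanishes on a disc and equals $1$ outside a larger one. Schauder's theorem gives a solution $g$ of
\begin{equation}\label{eq-idea}
g_{\bar z}=i\,\chi_{\bar z}\,\frac{\rho(z,g)}{\max\{\chi,|\rho(z,g)|\}} .
\end{equation}
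On the set where $\rho(z,g)>\chi$, the function $g-i\chi$ is holomorphic. Its graph lies above the hypersurface, while its boundary lies on the hypersurface, and pseudoconvexity forbids this. The same applies to $g+i\chi$ where $\rho(z,g)<-\chi$. Hence $|\rho(z,g)|\leq\chi$, and over the disc $\{\chi=0\}$ the graph of $g$ is a leaf.

\begin{rem}
We have not found this construction in the literature. The other ingredients have predecessors. Solving a nonlinear $\bar\partial$-equation by a fixed point argument for the Cauchy transform is a method of Chirka and Rosay \cite{CR}, \cite{Ch2}. Proposition~\ref{prop-max} is a special case of S{\l}odkowski's duality between pseudoconcave and local maximum sets \cite{Sl}. Sliding and comparing discs in the vertical direction (Lemmas~\ref{lem-slide} and~\ref{lem-order}) are standard devices for graphs. The passage from discs to hypersurfaces, first made in \cite{Ch1}, is done here by combining Hartogs' use of the distance function \cite{Ha} with homogeneous expansions as in Forelli's theorem \cite{Fo}. The logarithmic barrier on two neighboring leaves in Section~\ref{sec-main} is the idea of \cite{PS}, in a more explicit form.
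\end{rem}

Apart from textbook complex analysis, we use only Schauder's theorem \cite[Corollary~11.2]{GT}: \emph{a continuous map of a non-empty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.}

Section~\ref{sec-psc} contains the definitions and the easy implication. In Section~\ref{sec-max} we turn pseudoconcavity into a maximum principle. Discs are constructed in Section~\ref{sec-discs} and assembled into hypersurfaces in Section~\ref{sec-hyp}. The main theorem is proved in Section~\ref{sec-main}.

\section{On $n$-Pseudoconvex Sets}\label{sec-psc}

Let $N=q+n$ with $q,n\geq1$. In the main theorem $q=k+p$. We denote by $\Delta^m_r$ the open polydisc of radius $r$ about $0\in\CC^m$ and put $\Delta^m=\Delta^m_1$.

\begin{defn}
(1) A \emph{Hartogs figure} is a set
\[
H=\big(\Delta^q\times\Delta^n_r\big)\cup\big((\Delta^q\setminus\ol{\Delta^q_{r'}})\times\Delta^n\big)\subset\CC^q_s\times\CC^n_y,\qquad 0<r,r'<1.
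\]

(2) An open set $\Omega\subset\CC^N$ is \emph{$n$-pseudoconvex} if $\Phi(H)\subset\Omega$ implies $\Phi(\Delta^N)\subset\Omega$, for every Hartogs figure $H$ and every biholomorphic map $\Phi$ of $\Delta^N$ onto a domain in $\CC^N$.

(3) Let $X$ be a closed nowhere dense subset of an open set $V\subset\CC^N$. We call $V\setminus X$ \emph{$n$-pseudoconvex relatively to $V$}, and $X$ \emph{$n$-pseudoconcave in $V$}, if each point of $X$ is the center of a ball $W\subset V$ such that $W\setminus X$ is $n$-pseudoconvex.
\end{defn}

\begin{rem}\label{rem-convex}
Convex open sets are $n$-pseudoconvex: apply the maximum principle in the variable $s$ to $\ell\circ\Phi$, where $\ell$ is real linear. The intersection of two $n$-pseudoconvex sets is clearly $n$-pseudoconvex. So the ball in (3) may be shrunk at will, $n$-pseudoconcavity is invariant under complex affine changes of coordinates, and $X$ is $n$-pseudoconcave in $V$ whenever $V\setminus X$ is $n$-pseudoconvex.
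\end{rem}

\begin{prop}\label{prop-converse}
Let $X$ be closed in a convex open set $W\subset\CC^N$. If every point of $X$ lies on an $n$-dimensional complex manifold contained in $X$, then $W\setminus X$ is $n$-pseudoconvex.
\end{prop}

\begin{proof}
Let $\Phi(H)\subset W\setminus X$. Then $\Phi(\Delta^N)\subset W$, and $Y=\Phi^{-1}(X)$ is a closed subset of $\ol{\Delta^q_{r'}}\times\Delta^n$. Hence the projection $\pi(s,y)=y$ is proper on $Y$, and $\pi(Y)$ is closed in $\Delta^n$.

Given $y\in\pi(Y)$, choose $(s,y)\in Y$ with $|s|$ maximal, and an $n$-dimensional complex manifold $M\subset Y$ through this point. The function $|s|^2$ has no local maximum at a non-isolated point of an analytic set in $\CC^q$, so $(s,y)$ is isolated in $M\cap\pi^{-1}(y)$. A holomorphic map between manifolds of equal dimension is open near an isolated point of a fiber. Therefore $\pi(Y)$ is open as well. Since it misses $\Delta^n_r$, it is empty.
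\end{proof}

\section{Maximum Principle for $n$-Pseudoconcave Sets}\label{sec-max}

Pseudoconcavity will be used only through the next statement.

\begin{prop}\label{prop-max}
Let $X$ be $n$-pseudoconcave in $V\subset\CC^N$, let $E$ be a complex affine subspace of dimension $q+1$, and let $Y$ be relatively open in $X\cap E$. Let $\varphi$ be a pluriharmonic function without critical points on a neighborhood of $Y$ in $E$. Then the set of points where $\varphi|_Y$ attains its supremum cannot be both non-empty and compact.
\end{prop}

\begin{proof}
Otherwise, take a compact neighborhood $K$ of this set in $Y$. For small $\eps>0$ the function $\varphi_\eps(x)=\varphi(x)+\eps|x|^2$ has no critical points on $K$, and it attains its maximum over $K$ at a relatively interior point $x_0$. Near $x_0$ in $E$ we can write
\[
\varphi_\eps(x)-\varphi_\eps(x_0)=\re P(x)+\eps|x-x_0|^2
\]
with $P$ holomorphic, $P(x_0)=0$ and $dP(x_0)\neq0$. Thus
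\begin{equation}\label{eq-peak}
\re P<0\quad\text{on }(X\cap E)\setminus\{x_0\}\text{ near }x_0 .
\end{equation}

Choose holomorphic coordinates $(s,y)\in\CC^q\times\CC^n$ centered at $x_0$ such that $E=\{y_2=\dots=y_n=0\}$ and $y_1|_E=P$. After a dilation, \eqref{eq-peak} holds on the closed unit polydisc, and this polydisc lies in a ball $W\subset V$ with $W\setminus X$ $n$-pseudoconvex.

By \eqref{eq-peak}, $X$ misses the compact set $(\ol{\Delta^q}\setminus\Delta^q_{1/2})\times\{0\}$. Hence it misses $(\ol{\Delta^q}\setminus\Delta^q_{1/2})\times\Delta^n_{3\tau}$ for some $\tau\in(0,1/3)$. Put $c=(\tau,0,\dots,0)$. Again by \eqref{eq-peak}, $X$ misses $\ol{\Delta^q}\times\{c\}$, and so also a neighborhood of it. Consequently $W\setminus X$ contains a Hartogs figure of the polydisc $\Delta^q\times(c+\Delta^n_{2\tau})$. This polydisc contains $x_0\in X$, a contradiction.
\end{proof}

Recall that a continuous real function $\delta$ on an open set $U\subset\CC$ fails to be subharmonic if and only if there are a disc $D\Subset U$ and a holomorphic polynomial $\beta$ such that $\delta+\re\beta$ is negative on $\partial D$ and positive somewhere in $D$. This gives a variant of Rudin's converse to the maximum principle \cite{Ru}.

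\begin{lem}\label{lem-rudin}
Let $F$ be continuous but not holomorphic on an open set $U\subset\CC_\lambda$. Then there are a disc $D\Subset U$, an entire function $\alpha$ without zeros and a holomorphic polynomial $\beta$ such that $\re(\alpha F+\beta)$ is negative on $\partial D$ and positive somewhere in~$D$.
\end{lem}

\begin{proof}
If not, $\re(\alpha F)$ is subharmonic for every such $\alpha$. Multiplying $\alpha$ by $-1$ and $\pm i$, we see that $\alpha F$ is harmonic. In particular $F$ and $e^\lambda F$ are harmonic, whence $0=(e^\lambda F)_{\lambda\bar\lambda}=e^\lambda F_{\bar\lambda}$. So $F$ is holomorphic.
\end{proof}

\section{On Holomorphic Discs in Continuous Graphs}\label{sec-discs}

\begin{setting}
In this section and the next one, $k=1$ and $\Gamma(f)$ is $n$-pseudoconcave in $V$. We write $f=(h,f_1,\dots,f_p)$ with $h$ real-valued, and set
\[
\rho(z,w)=v-h(z,u),\qquad \gamma(t)=t+ih(0,t).
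\]
Thus $\Gamma(h)=\{\rho=0\}\subset\CC^{n+1}$, and $\rho(z,w+ic)=\rho(z,w)+c$ for real $c$.

We work near an arbitrary point of $G$, which we translate to the origin. We may assume that, for some $R\geq8$, the domain $G$ contains $\{|z|\leq R\}\times[-6,6]$ and
\begin{equation}\label{eq-norm}
|\rho(z,\gamma(t)+\eta)|<1\qquad\text{for }|z|\leq R,\ |t|\leq3,\ \eta\in\CC,\ |\eta|\leq2/R .
\end{equation}
Indeed, first dilate $w$ by a positive factor so that $\{0\}\times[-6,6]\subset G$. Next choose $R\geq8$ so that $h(0,\cdot)$ varies by at most $1/4$ on subintervals of $[-6,6]$ of length $2/R$. Finally dilate $z$ so that $\{|z|\leq R\}\times[-6,6]$ lies in $G$ and $|h(z,u)-h(0,u)|\leq1/4$ there. The left-hand side of \eqref{eq-norm} is then at most $3/4$.

Let $B$ be the unit ball in $\CC^n$. For $|z|\leq R$ and $w\in\CC$ put
\[
X_z=\{u+ih(z,u):|u|\leq6\},\qquad d(z,w)=\min\{1,\dist(w,X_z)\}.
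\]
The function $d$ is continuous, and for $|\re w|\leq6$ it has the same zeros as $\rho$.
\end{setting}

\begin{lem}\label{lem-slide}
Let $L\subset\CC^n$ be a complex affine line, let $U$ be an open subset of $L\cap\{|z|<R\}$, and let $g$ be holomorphic on $U$ with $|\re g|\leq5$.
\begin{enumerate}
\item[(1)] If $\rho(z,g(z))$ has no zeros, then $-\log d(z,g(z))$ is subharmonic on $U$.
\item[(2)] If $g$ is continuous on $\ol U$ and $\rho(z,g(z))=0$ on $\partial U$, then $\rho(z,g(z))=0$ on~$U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\delta(z)=-\log d(z,g(z))$ is continuous and non-negative, so it suffices to prove that it is subharmonic on $\{\delta>0\}$. If it is not, there are a disc $D\Subset\{\delta>0\}$ and a polynomial $\beta$ such that $\delta+\re\beta$ is negative on $\partial D$ and positive somewhere in $D$. Consider
\[
\varphi(z,w,\zeta)=\re\beta(z)-\log|w-g(z)|
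\]
on the compact set $\Gamma(f)\cap\{z\in\ol D,\ |u|\leq6\}$. For fixed $z$ its maximum is $\delta(z)+\re\beta(z)$. This value is attained only where $|w-g(z)|<1$, hence where $|u|<6$. So all maximum points of $\varphi$ lie in $Y=\Gamma(f)\cap\{z\in D,\ |u|<6\}$. As $\partial\varphi/\partial w\neq0$, this contradicts Proposition~\ref{prop-max} with $E=L\times\CC^{1+p}$.

(2) Suppose that $c_0=\max_{\ol U}\rho(z,g(z))>0$. For $c>c_0$ part (1) applies to $g-ic$ and gives
\[
\min_{\ol U}d(z,g(z)-ic)=\min_{\partial U}d(z,g(z)-ic).
\]
By continuity this also holds for $c=c_0$. But then the left-hand side is zero and the right-hand side is positive. A negative minimum of $\rho(z,g(z))$ is excluded in the same way, using $g+ic$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop-disc}
For every complex line $L$ through $0\in\CC^n$ and every $t\in[-1,1]$ there is a holomorphic function $g$ on $L\cap B$ such that
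\[
\rho(z,g(z))=0,\qquad g(0)=\gamma(t),\qquad |g(z)-\gamma(t)|\leq4|z| .
\]
\end{prop}

\begin{proof}
Identify $L$ with $\CC$ by a linear isometry, and write $z$ for the coordinate. Let
\[
A=\{1<|z|<2\},\qquad \chi(z)=\min\{1,\max\{0,|z|-1\}\}.
\]
The function $\chi$ is Lipschitz. On $A$ we have $\chi>0$ and $|\chi_{\bar z}|=1/2$, while $\chi_{\bar z}=0$ almost everywhere off $A$.

For measurable $\psi$ with $|\psi|\leq1/2$ and $\psi=0$ off $A$, consider the Cauchy transform
\[
T\psi(z)=\frac1\pi\int_A\frac{\psi(\lambda)}{z-\lambda}\,dm(\lambda),
\]
where $dm$ is area measure. It satisfies $(T\psi)_{\bar z}=\psi$ in the sense of distributions. The functions $T\psi$ are equicontinuous, since translation is continuous in $L^1_{\rm loc}$. Moreover,
\begin{equation}\label{eq-T}
\begin{aligned}
|T\psi|&\leq\frac1{2\pi}\int_{|\lambda|<2}\frac{dm(\lambda)}{|\lambda|}=2&&\text{on }\CC,\\
|T\psi|&\leq\frac{3}{2(R-2)}\leq\frac2R&&\text{on }\{|z|=R\}.
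\end{aligned}
\end{equation}

Let $\mathcal C$ be the set of continuous functions $g:\{|z|\leq R\}\to\CC$ with $|\re g|\leq5$. It is convex, and closed in the supremum norm. For $g\in\mathcal C$ put $\rho_g(z)=\rho(z,g(z))$ and
\[
\psi_g=i\,\chi_{\bar z}\,\frac{\rho_g}{\max\{\chi,|\rho_g|\}}\quad\text{on }A,\qquad \psi_g=0\quad\text{off }A.
\]
Define
\[
Sg=\gamma(\tau_g)+T\psi_g,\qquad\text{where }\tau_g=t-\re T\psi_g(0).
\]
By \eqref{eq-T} we have $|\tau_g|\leq3$ and $|\re Sg|\leq5$. So $S$ maps $\mathcal C$ into itself, and its image is relatively compact by the Arzel\`a--Ascoli theorem. If $g_j\to g$ uniformly, then $\psi_{g_j}\to\psi_g$ pointwise. Hence $T\psi_{g_j}\to T\psi_g$ pointwise by dominated convergence, and uniformly by equicontinuity. Thus $S$ is continuous, and Schauder's theorem gives a fixed point $g$. In view of \eqref{eq-T} and \eqref{eq-norm}, it satisfies
\[
g_{\bar z}=\psi_g,\qquad \re g(0)=t,\qquad |g-g(0)|\leq4,\qquad |\rho_g|<1=\chi\ \text{ on }\{|z|=R\}.
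\]

We claim that $|\rho_g|\leq\chi$ everywhere. The open set $U=\{\rho_g>\chi\}$ is relatively compact in $\{|z|<R\}$. Almost everywhere on $U$ we have $\psi_g=i\chi_{\bar z}$, so $g-i\chi$ is holomorphic on $U$ by Weyl's lemma. The function
\[
\rho(z,g(z)-i\chi(z))=\rho_g(z)-\chi(z)
\]
vanishes on $\partial U$ and is positive on $U$. By Lemma~\ref{lem-slide}(2), $U$ is empty. The same argument with $g+i\chi$ shows that $\{\rho_g<-\chi\}$ is empty, and the claim follows.

On the unit disc both $\psi_g$ and $\chi$ vanish. Hence $g$ is holomorphic and $\rho_g=0$ there. In particular $g(0)=\gamma(t)$, and the Schwarz lemma gives the last assertion.
\end{proof}

\section{On Complex Hypersurfaces in Continuous Graphs}\label{sec-hyp}

For each $t\in[-1,1]$ we apply Proposition~\ref{prop-disc} to all complex lines through the origin. This gives a function $g_t:B\to\CC$ which is holomorphic on each of these lines, has its graph in $\Gamma(h)$, and satisfies
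\begin{equation}\label{eq-schwarz}
|g_t(z)-\gamma(t)|\leq4|z| .
\end{equation}
We first compare these functions for different values of $t$.

\begin{lem}\label{lem-order}
\textup{(1)} For each $z\in B$ the function $t\mapsto\re g_t(z)$ is strictly increasing. For $t,t'\in[-1,1]$ the difference $F=g_{t'}-g_t$ satisfies
\begin{equation}\label{eq-cara}
|F(z)-F(0)|\leq\frac{2|z|}{1-|z|}\,|t'-t| .
\end{equation}
In particular, $g_{t'}\to g_t$ locally uniformly on $B$ as $t'\to t$.

\textup{(2)} If $\eta\in\CC$ and $8|z|+2|\eta|\leq1-|t|$, then
\[
\big|d(z,g_t(z)+\eta)-d(0,\gamma(t)+\eta)\big|\leq16|z||\eta| .
\]
\end{lem}

\begin{proof}
(1) Let $t'>t$, and restrict $F$ to a line through the origin. A point of $X_z$ is determined by its real part, so $F$ omits $i\RR\setminus\{0\}$. Since $\re F(0)=t'-t>0$, the open mapping theorem shows that $F$ omits $0$ too. Hence $\re F>0$, and \eqref{eq-cara} is Carath\'eodory's inequality for functions with positive real part. The last assertion follows because $F(0)=\gamma(t')-\gamma(t)$.

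(2) By (1) and \eqref{eq-schwarz}, every point of $X_z$ with $|u|\leq1-4|z|$ is of the form $g_{t'}(z)$. A point of $X_z$ nearest to $g_t(z)+\eta$ lies within $2|\eta|$ of $g_t(z)$. So it equals $g_{t'}(z)$ for some $t'\in[-1,1]$, and $|F(z)|\leq2|\eta|$. Likewise, a point of $X_0$ nearest to $\gamma(t)+\eta$ equals $g_{t'}(0)$ for some $t'\in[-1,1]$, and for this $t'$ we have $|F(0)|\leq2|\eta|$.

Since $|z|\leq1/8$, inequality \eqref{eq-cara} gives
\[
|F(z)-F(0)|\leq4|z||F(0)|\leq\tfrac12|F(0)| .
\]
Hence $|F(0)|\leq4|\eta|$ for both choices of $t'$. So for both choices the distances $|\eta-F(z)|$ and $|\eta-F(0)|$ differ by at most $16|z||\eta|$, which proves (2).
\end{proof}

The next statement is needed only for $n\geq2$.

\begin{prop}\label{prop-hol}
For every $t\in(-1,1)$ the function $g_t$ is holomorphic on $B$.
\end{prop}

\begin{proof}
Call $t$ \emph{accessible} if $\gamma(t)$ lies on the boundary of an open disc disjoint from $X_0$. Such $t$ are dense: if $c>0$ and $\gamma(t)$ is a point of $X_0$ nearest to $\gamma(t_0)+ic$, then $t$ is accessible and $|t-t_0|\leq c$. By Lemma~\ref{lem-order}(1) we may therefore assume that $t$ is accessible.

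Then there is $\nu\in\CC$, $|\nu|=1$, such that for all small $\sigma>0$ the open disc of radius $2\sigma$ about $\gamma(t)+2\sigma\nu$ misses $X_0$. For $\omega\in\CC$ with $|\omega|\leq\sigma/2$ it follows that
\[
2\sigma-|\sigma\nu-\omega|\leq d(0,\gamma(t)+\sigma\nu+\omega)\leq|\sigma\nu+\omega| .
\]
Expanding both bounds, we obtain
\begin{equation}\label{eq-dist}
d(0,\gamma(t)+\sigma\nu+\omega)=\sigma+\re(\bar\nu\omega)+O(|\omega|^2/\sigma).
\end{equation}

Let $P_m(z)$ be the $m$-th Taylor coefficient of $\lambda\mapsto g_t(\lambda z)$ at $0$. Then $P_0=\gamma(t)$ and $g_t=\sum_{m\geq0}P_m$ on $B$. For $m\geq1$ and $|\lambda|\leq1$ we have, using \eqref{eq-schwarz} and Cauchy's estimate,
\begin{equation}\label{eq-hom}
P_m(\lambda z)=\lambda^mP_m(z),\qquad |P_m(z)|\leq4|z|^m .
\end{equation}
The series thus converges locally uniformly, and it remains to show that each $P_m$ is a holomorphic polynomial. We argue by induction. Let $m\geq1$, and assume that $Q=P_0+\dots+P_{m-1}$ is a holomorphic polynomial.

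Let $r\to0^+$ and put $\sigma=r^{m-1/2}$. All estimates below are uniform in $z\in B$. By \eqref{eq-hom},
\[
Q(rz)+\sigma\nu=g_t(rz)+\sigma\nu+\omega,\qquad \omega=-r^mP_m(z)+O(r^{m+1}).
\]
Apply Lemma~\ref{lem-order}(2) at the point $rz$ with $\eta=\sigma\nu+\omega$, and then \eqref{eq-dist}. Both $r|\eta|$ and $|\omega|^2/\sigma$ are $O(r^{m+1/2})=O(r\sigma)$, so
\[
d\big(rz,Q(rz)+\sigma\nu\big)=\sigma\Big(1-r^{1/2}\re\big(\bar\nu P_m(z)\big)+O(r)\Big).
\]
For small $r$ this is positive on $B$, and $|\re(Q(rz)+\sigma\nu)|\leq5$. By Lemma~\ref{lem-slide}(1), applied on all complex affine lines, the continuous functions
\[
z\mapsto-r^{-1/2}\log\frac{d\big(rz,Q(rz)+\sigma\nu\big)}{\sigma}
\]
are plurisubharmonic on $B$. They converge uniformly to $\re(\bar\nu P_m)$, which is therefore continuous and plurisubharmonic.

Replacing $z$ by $e^{i\theta}z$ and using \eqref{eq-hom}, we see that $\pm\re P_m$ and $\pm\im P_m$ are plurisubharmonic. So $P_m$ is pluriharmonic, and in particular smooth. Applying $\partial^m/\partial\lambda^m$ at $\lambda=0$ to the identity in \eqref{eq-hom} now gives
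\[
m!\,P_m(z)=\sum_{j_1,\dots,j_m=1}^n\frac{\partial^mP_m}{\partial z_{j_1}\cdots\partial z_{j_m}}(0)\,z_{j_1}\cdots z_{j_m},
\]
which is a holomorphic polynomial.
\end{proof}

\section{On $n$-Pseudoconcave Graphs}\label{sec-main}

It remains to treat the coordinates $\zeta$.

\begin{thm}\label{thm-fol}
In the situation of the main theorem, let $\Gamma(f)$ be $n$-pseudoconcave in $V$. If $k=0$, then $f$ is holomorphic. If $k=1$, then, in the coordinates of the main setting, the map
\[
\Psi(z,t)=\big(z,\ g_t(z),\ f_1(z,\re g_t(z)),\dots,f_p(z,\re g_t(z))\big)
\]
is holomorphic in $z$ and is a homeomorphism of $B\times(-1,1)$ onto a neighborhood in $\Gamma(f)$ of the point over the origin.
\end{thm}

\begin{proof}
\textbf{Case $k=0$.} Suppose that a component $f_j$ of $f$ is not holomorphic. By Osgood's lemma, its restriction to some complex line $L$ is not holomorphic. Choose $D\subset L$, $\alpha$ and $\beta$ for this restriction by Lemma~\ref{lem-rudin}, and put
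\begin{equation}\label{eq-test}
\varphi_0=\re\big(\alpha(z)\zeta_j+\beta(z)\big).
\end{equation}
This function is pluriharmonic on $E=L\times\CC^p$, and $\partial\varphi_0/\partial\zeta_j\neq0$. Its maximum points on $Y=\Gamma(f)\cap\{z\in D\}$ form a non-empty compact set, contrary to Proposition~\ref{prop-max}.

\smallskip
\textbf{Case $k=1$.} By Lemma~\ref{lem-order}(1) and Proposition~\ref{prop-hol}, the function $\re g_t(z)$ is continuous on $B\times(-1,1)$ and strictly increasing in $t$. So $(z,t)\mapsto(z,\re g_t(z))$ is a homeomorphism onto an open neighborhood of the origin in $G$, and $\Psi$ is its lift to $\Gamma(f)$.

Suppose that, for some $t$ and $j$, the continuous function $z\mapsto f_j(z,\re g_t(z))$ is not holomorphic on $B$. Choose $L$, $D\Subset L\cap B$, $\alpha$ and $\beta$ for it as before, and define $\varphi_0$ by \eqref{eq-test}. Then $\varphi_0$ is negative on $\Psi(\partial D\times\{t\})$ and positive at some point $x_0\in\Psi(D\times\{t\})$. By continuity there are $-1<a<t<b<1$ such that $\varphi_0<0$ on $\Psi(\partial D\times[a,b])$. On the compact set $K=\Psi(\ol D\times[a,b])$ consider the upper semi-continuous function
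\[
\varphi=\varphi_0+\eps\log\big|(w-g_a(z))(w-g_b(z))\big| .
\]
The logarithm is bounded above on $K$, and it equals $-\infty$ exactly on $\Psi(\ol D\times\{a,b\})$. For small $\eps>0$ we therefore have $\varphi(x_0)>0$, and $\varphi<0$ on $K\setminus Y$, where $Y=\Psi(D\times(a,b))$. So the maximum points of $\varphi|_Y$ form a non-empty compact set. But $Y$ is relatively open in $\Gamma(f)\cap E$ for $E=L\times\CC^{1+p}$, and near $Y$ in $E$ the function $\varphi$ is pluriharmonic with $\partial\varphi/\partial\zeta_j\neq0$. This again contradicts Proposition~\ref{prop-max}.
\end{proof}

\begin{proof}[Proof of the main theorem]
Theorem~\ref{thm-fol} shows that (1) implies (2). The leaves are $\Gamma(f)$ itself if $k=0$, and locally the manifolds $\Psi(B\times\{t\})$ if $k=1$. Proposition~\ref{prop-converse}, applied to balls $W\subset V$, shows that (2) implies (1). If $G$ is convex, the same proposition with $W=V$ shows that (2) implies (3). Finally, (3) implies (1) by Remark~\ref{rem-convex}.
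\end{proof}

\begin{rem}
By the open mapping argument of Lemma~\ref{lem-order}(1), two holomorphic graphs in $\Gamma(h)$ over a common domain are disjoint or equal. So the local foliations fit together to one foliation of $\Gamma(f)$. Theorems~\ref{thm-hartogs} and~\ref{thm-levi} are the cases $(k,p)=(0,1)$ and $(k,p)=(1,0)$ of the main theorem. The papers \cite{Sh}, \cite{Ch1} and \cite{Va} also contain results beyond the main theorem, on polynomial hulls, closedness of leaves, one-sided holomorphic extension and graphs over closed sets. We do not reprove those.
\end{rem}

\end{document}
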